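\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Br{\mathrm{Br}}
\def\Fil{\mathrm{Fil}}
\def\inv{\mathrm{inv}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\title[Abeloid varieties]{Endomorphism algebras of $p$-adic abeloid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This paper determines, for every prime $p$ and every $g$, the endomorphism algebras of simple $g$-dimensional abeloid varieties over $\C_p$. Abeloid varieties, that is, connected smooth proper rigid analytic groups, are the non-archimedean counterparts of compact complex tori.

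The answer has the following shape. Let $D$ be a central division algebra of dimension $d^2$ over a number field of degree $e$. Then $D$ occurs in dimension $g$ if and only if $m=2g/(de)$ is an integer that kills the invariants of $D$ at all {\sl finite} places and, for odd $m$, an explicit parity condition holds. When $m=1$ one also needs a primitive type, as in the classical theory of complex multiplication. Every algebra that occurs is realized by a variety with good reduction over a finite extension of $\Q_p$.

For complex abelian varieties the corresponding problem was solved by Albert and Shimura \cite{Shimura}. Complex tori were treated by Oort and Zarhin \cite{OZ}, who showed in particular that every finite-dimensional $\Q$-algebra is the endomorphism algebra of some torus. On the non-archimedean side, Gerritzen \cite{Ger1}, \cite{Ger2} studied endomorphisms of totally degenerate tori, and Oort and van der Put \cite{OvdP} used such tori to construct abelian varieties with a given Albert algebra. Homomorphisms of totally degenerate abeloid varieties are also studied in \cite{GL}. Non-algebraizable formal abelian schemes with complex multiplication appear in the work of Chai, Conrad and Oort \cite{CCO} and of Petrov \cite{Petrov}, and we owe to these works the idea of lifting an abelian variety together with its endomorphisms but without a polarization. We know of no earlier classification for abeloid varieties. Ground fields of equal characteristic are not considered here.

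The $p$-adic list differs from the complex one. The endomorphism algebra of a simple complex torus acts on its rational homology, so its dimension divides $2g$. For abeloid varieties the dimension divides $4g$, and it can be equal to $4g$. For example, there is a simple abeloid surface over $\C_p$ whose endomorphism algebra is a division algebra of dimension $8$. Thus Serre's obstruction to a cohomology theory with rational coefficients, familiar from supersingular elliptic curves, is already present for smooth proper rigid surfaces in characteristic zero.

\section{Main result}
We fix a prime $p$ and a complete algebraically closed non-archimedean extension $K$ of $\Q_p$, with ring of integers $\O_K$ and residue field $k$. A nonzero abeloid variety $X$ over $K$ is {\sl simple} if its only abeloid subvarieties are $0$ and $X$. It has {\sl good reduction} if it is the generic fibre of a formal abelian scheme over $\O_K$. We put $\End^0(X)=\End(X)\otimes\Q$. All embeddings of algebras preserve $1$.

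Let $D$ be a finite-dimensional division $\Q$-algebra with centre $F$, and let $g$ be a positive integer. We write
$$e=[F:\Q],\qquad d^2=[D:F],\qquad m=\frac{2g}{de},$$
and $\inv_v(D)\in\Q/\Z$ for the invariant of $D$ at a place $v$ of $F$. The set $\Sigma=\Hom(F,K)$ is the disjoint union, over the places $v\mid p$, of the sets $\Sigma_v$ of embeddings that induce $v$. The cardinality of $\Sigma_v$ is $n_v=[F_v:\Q_p]$.

A function $\lambda$ on the places $v\mid p$, with values in $[0,1]\cap\Q$, is called a {\sl slope function} in each of the following two cases:
\begin{itemize}
\item $\lambda$ is identically $1/2$;
\item there is a CM-field $F_0\subset F$ such that $\lambda(v)$ depends only on the place $w$ of $F_0$ below $v$, and $\lambda(w)+\lambda(\bar w)=1$ for all $w\mid p$.
\end{itemize}
A subset $\Phi\subset\Sigma$ is called a {\sl type} if $v\mapsto \#(\Phi\cap\Sigma_v)/n_v$ is a slope function. A type is {\sl primitive} if it is not the full preimage of a set of embeddings of a proper subfield of $F$.

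\begin{thm}
\label{main}
A simple $g$-dimensional abeloid variety $X$ over $K$ with $\End^0(X)\cong D$ exists if and only if $m$ is an integer and the following conditions hold.
\begin{enumerate}
\item[(a)] $m\cdot\inv_v(D)=0$ for every finite place $v$ of $F$.
\item[(b)] If $m$ is odd, then either $F$ contains a CM-field, or all $n_v$ are even and $D$ is ramified at every real place of $F$.
\item[(c)] If $m=1$, then $F$ has a primitive type.
\end{enumerate}
When these conditions hold, one may choose $X$ to be defined, with good reduction, over a finite extension of $\Q_p$.
\end{thm}

If such an $X$ exists, we say that $D$ {\sl occurs in dimension} $g$. Recall that the order of the class $[D]$ in $\Br(F)$ is $d$.

\begin{exs}
\begin{enumerate}
\item If $m$ is even, the conditions reduce to $d\mid m$, that is, to $\dim_\Q D\mid 2g$. So every division algebra $D$ occurs in every dimension divisible by $\dim_\Q D$, and every quaternion division algebra over $F$ occurs in dimension $2e$. For arbitrary $m$, condition (a) gives $2m[D]=0$, and hence $\dim_\Q D\mid 4g$.

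\item Let $F$ be a real quadratic field in which $p$ does not split, and let $D$ be the quaternion algebra over $F$ ramified exactly at the two real places. Each one-element subset of $\Sigma$ is a primitive type. Hence $D$ occurs in dimension $2$. This is the surface mentioned in the Introduction.

\item Let $D=F$. If $F$ has a real place, it occurs in dimension $g$ exactly when $e\mid g$. Suppose that $F$ is totally imaginary, $e\ge4$, and the Galois group of its normal closure is $\mathbf S_e$ or $\mathbf A_e$. Then $\Q$ is the only proper subfield of $F$, so $F$ contains no CM-field and all types are primitive. Therefore $F$ occurs in a given odd multiple of $e/2$ exactly when all $n_v$ are even. For instance, $\Q[x]/(x^4+x+1)$ is the endomorphism algebra of a simple abeloid surface over $\C_2$, but not over $\C_3$.

\item If all $n_v$ are even and $e\ge16$, then $F$ has a primitive type. Indeed, there are $N=\prod_v\binom{n_v}{n_v/2}\ge2^{e/2}$ subsets that contain exactly half of each $\Sigma_v$. If one of them comes from a subfield of index $j$, it comes from a subset with the same property. Since $\binom{ab}{ab/2}\ge\binom{b}{b/2}^a$ for even $b$, such a subfield accounts for at most $N^{1/j}$ subsets. Two distinct embeddings of $F$ agree on at most one maximal proper subfield, so there are at most $e-1$ such subfields. Finally, $(e-1)\sqrt N<N$.
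\end{enumerate}
\end{exs}

\begin{rem}
If one prescribes neither simplicity nor the dimension, there is no restriction at all. Let $R$ be a ring with a finite $\Z$-basis $a_1,\dots,a_n$, and let $\ell_1,\dots,\ell_n$ be distinct primes other than $p$. The elements
$$x\otimes p+\sum_j xa_j\otimes\ell_j\qquad(x\in R)$$
form a lattice $\Lambda$ in the torus $T=R\otimes\mathbf G_m$. The endomorphisms of $T/\Lambda$ are the $\Z$-linear maps $R\to R$ that preserve $\Lambda$ \cite{Ger1}. These are the maps that commute with right multiplication by all $a_j$. Hence $\End(T/\Lambda)=R$.
\end{rem}

\section{Proof of Theorem \ref{main}}
For an abelian variety $A$ over a perfect field of characteristic $p$ we write $H(A)=H^1_{\mathrm{cris}}(A)[1/p]$. If $F$ acts on $A$ up to isogeny, then this isocrystal is the direct sum of its components $H(A)_v$, $v\mid p$.

When $m$ is an integer, we call a function $r:\Sigma\to\{0,\dots,m\}$ a {\sl signature} if
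$$\lambda_r(v)=\frac1{mn_v}\sum_{\tau\in\Sigma_v}r(\tau)$$
is a slope function. The theorem is assembled from four lemmas.

\begin{lem}
\label{nec}
Suppose that $D$ embeds in $\End^0(X)$ for a $g$-dimensional abeloid variety $X$ over $K$. Then $m$ is an integer and conditions {\rm(a)} and {\rm(b)} hold. If $m=1$, then $X$ has good reduction.
\end{lem}

\begin{lem}
\label{prim}
Suppose that $m=1$ and $D=\End^0(X)$ for a $g$-dimensional abeloid variety $X$ over $K$. Then $F$ has a primitive type.
\end{lem}

\begin{lem}
\label{fibre}
Suppose that $m$ is an integer, {\rm(a)} and {\rm(b)} hold, and $r$ is a signature. Then there are a $g$-dimensional abelian variety $A$ over a finite field and an embedding $D\subset\End^0(A)$ such that $H(A)_v$ is isoclinic of slope $\lambda_r(v)$ for every $v\mid p$.
\end{lem}

\begin{lem}
\label{lift}
Let $A$ and $r$ be as in Lemma \ref{fibre}. Assume that either
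\begin{enumerate}
\item[(i)] $0<r(\tau)<m$ for all $\tau\in\Sigma$, or
\item[(ii)] $m=1$ and $r$ is the characteristic function of a primitive type.
\end{enumerate}
Then there is a formal abelian scheme over the ring of integers of a finite extension of $\Q_p$, with special fibre geometrically isogenous to $A$, whose generic fibre $X$ over $K$ is simple and satisfies $\End^0(X)=D$.
\end{lem}

Lemmas \ref{nec} and \ref{prim} show that the conditions of Theorem \ref{main} are necessary. Conversely, assume that they hold. By Lemmas \ref{fibre} and \ref{lift} it is enough to find a signature that satisfies (i) or (ii).

For $m=1$ this is condition (c). For even $m$ take $r=m/2$. Let $m\ge3$ be odd. If all $n_v$ are even, let $r$ equal $(m+1)/2$ on one half of each $\Sigma_v$ and $(m-1)/2$ on the other half. Otherwise $F$ contains a CM-field $F_0$, with complex conjugation $c$. Choose one embedding $F_0\to K$ from each pair $\{\sigma,\sigma c\}$. Put $r(\tau)=(m+1)/2$ if $\tau$ extends a chosen embedding and $r(\tau)=(m-1)/2$ if it does not. For a place $w$ of $F_0$ below $v$, all fibres of $\Sigma_v\to\Sigma_w$ have the same size. Hence $\lambda_r(v)$ depends only on $w$, and its values at $w$ and $\bar w$ add up to $1$. This proves the theorem.

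Lemmas \ref{nec}, \ref{prim} and \ref{fibre} are proved in Section \ref{red}, and Lemma \ref{lift} in Section \ref{lifts}.

\section{Reduction modulo $p$}
\label{red}
We begin with the known results that we use.

\smallskip
{\bf Uniformization} (\cite[Ch.~6 and \S7.6]{Lut}). Every abeloid variety $X$ over $K$ is a quotient $E/\Lambda$. Here $E$ is an extension of an abeloid variety $B$ with good reduction by a torus $T$, and $\Lambda$ is a discrete free abelian subgroup of rank $\dim T$. The groups $T$, $E$, $\Lambda$, $B$ and the formal model of $B$ are functorial in $X$.

\smallskip
{\bf The Hodge filtration.} Fix a ring section $k\to\O_K/p$; it lifts to an embedding $W(k)\to\O_K$. Let $X$ have good reduction, with formal model $\mathfrak X$ and special fibre $X_0$. There is a functorial isomorphism
$$H^1_{\mathrm{dR}}(X)\cong H(X_0)\otimes K.$$
Write $\Fil(X)$ for the image of $H^0(X,\Omega^1)$; it has dimension $\dim X$. Then
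\begin{equation}
\label{GM}
\End^0(X)=\{u\in\End^0(X_0)\mid u^*\Fil(X)\subset\Fil(X)\}.
\end{equation}
Over a discrete valuation ring this is \cite[Th.~2.4 and Th.~3.15]{BO}, and the same argument applies over $\O_K$. Indeed, by finite presentation $\mathfrak X$ is isomorphic to the constant lifting of $X_0$ modulo some nonunit $\varpi$ dividing $p$. By rigidity \cite[Lemma 1.1.3]{Katz} this isomorphism extends uniquely to a quasi-isogeny modulo $p$. Evaluating the Dieudonn\'e crystals on $\O_K$ gives the comparison isomorphism. A multiple of any $u\in\End(X_0)$ lifts to $\mathfrak X\otimes\O_K/p^2$. By the Grothendieck--Messing theorem \cite[Ch.~V]{Messing} this multiple lifts to $\mathfrak X$ exactly when it preserves the Hodge filtration.

\smallskip
{\bf Freeness.} The characteristic polynomials of an endomorphism of an abelian variety $A$ on $H(A)$ and on the Tate modules $V_\ell(A)$, $\ell\ne p$, coincide and have rational coefficients. Hence, for a number field $Z\subset\End^0(A)$, all embeddings of $Z$ appear in these spaces with the same multiplicity $2\dim A/[Z:\Q]$. In particular, if a central simple $Z$-algebra of dimension $d^2$ embeds in $\End^0(A)$, then
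\begin{equation}
\label{div}
d\,[Z:\Q]\ \text{ divides }\ 2\dim A.
\end{equation}

\smallskip
{\bf Honda--Tate theory} (\cite{Tate1}, \cite{Tate2}). For an abelian variety $A$ over $\F_q$, the algebra $\End^0(A)\otimes\Q_\ell$ is the commutant of Frobenius in $\End(V_\ell(A))$. Every Weil $q$-number $\pi$ is the Frobenius of a simple abelian variety $A_\pi$ over $\F_q$, unique up to isogeny. The division algebra $\Delta_\pi=\End^0(A_\pi)$ has centre $\Q(\pi)$. If $\delta^2$ is its dimension over the centre, then $2\dim A_\pi=\delta\,[\Q(\pi):\Q]$. If $\pi\in F$, the class $\beta_\pi=[\Delta_\pi\otimes_{\Q(\pi)}F]\in\Br(F)$ has invariants
\begin{equation}
\label{inv}
\inv_v(\beta_\pi)=
\begin{cases}
n_v\,v(\pi)/v(q)&\text{if }v\mid p,\\
1/2&\text{if $v$ is real},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}
\label{weil}
\begin{enumerate}
\item The slope functions are precisely the functions $v\mapsto v(\pi)/v(q)$, where $q$ is a power of $p$ and $\pi\in F$ is a Weil $q$-number.
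\item Let $\pi\in F$ be a Weil $q$-number and let $m$ be an integer. Then $m([D]-\beta_\pi)=0$ if and only if some power $A_\pi^s$ has dimension $g$ and admits a $\Q(\pi)$-linear embedding $D\subset\End^0(A_\pi^s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A real Weil number gives the constant function $1/2$. A non-real one generates a CM-field and satisfies $\pi\bar\pi=q$, so it also gives a slope function. Conversely, the constant function comes from $\pi=p$, $q=p^2$. Let $\lambda$ come from a CM-field $F_0$. For a sufficiently divisible $N$ there is an algebraic integer $\alpha\in F_0$, a unit away from $p$, with $w(\alpha)=N\lambda(w)w(p)$ for all $w\mid p$. Then $\alpha\bar\alpha=p^N\varepsilon$ with a real unit $\varepsilon$, and $\pi=\alpha^2/\varepsilon$ is the required Weil $p^{2N}$-number.

(2) A $\Q(\pi)$-linear embedding $D\subset\M_s(\Delta_\pi)$ is the same as a module structure over $D\otimes_{\Q(\pi)}\Delta_\pi^{\mathrm{op}}$ on the right $\Delta_\pi$-vector space $\Delta_\pi^s$. This algebra is central simple over $F$ of dimension $(d\delta)^2$, and its index $\iota$ is the order of $[D]-\beta_\pi$. The $F$-dimensions of its modules are therefore the multiples of $d\delta\iota$. The equality $\dim A_\pi^s=g$ means that the $F$-dimension of $\Delta_\pi^s$ is $d\delta m$. So the embedding exists exactly when $\iota\mid m$.
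\end{proof}

\begin{proof}[Proof of Lemma \ref{fibre}]
Choose a Weil $q$-number $\pi\in F$ with $v(\pi)/v(q)=\lambda_r(v)$ for all $v\mid p$. The numbers $mn_v\lambda_r(v)$ are integers. Hence (a) and \eqref{inv} show that $m([D]-\beta_\pi)$ is trivial at all finite places. It is trivial at the real places too. This is clear for even $m$. For odd $m$ it follows from (b), since a field with a real place contains no CM-field. Lemma \ref{weil}(2) now gives $A$. Its Frobenius is $\pi\in F$, so the only slope of $H(A)_v$ is $v(\pi)/v(q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nec}]
Write $X=E/\Lambda$ as above. Since $\Lambda\otimes\Q$ is a $D$-vector space, $\dim T$ is divisible by $ed^2$. So the torus contributes a multiple of $2d$ to $m$. If $B=0$, the assertions are now clear. If $B\ne0$, we may replace $X$ by $B$, because integrality of $m$ and conditions (a), (b) depend only on $m$ modulo $2d$. We also see that $T$ is trivial when $m=1$.

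So let $X$ have good reduction. By \eqref{div}, $m$ is an integer. Replacing $X$ by an isogenous variety, we may assume that the ring of integers of $F$ acts on it. Then
$$\mathfrak X[p^\infty]=\prod_{v\mid p}\mathcal G_v,$$
and the height of $\mathcal G_v$ equals $\dim H(X_0)_v=dmn_v$. For $\ell\ne p$ we have $V_\ell(X)=V_\ell(X_0)$. Thus for {\sl every} prime $\ell$, including $p$, and every $v\mid\ell$, the $v$-component of $V_\ell(X)$ is a $D\otimes_FF_v$-module of $F_v$-dimension $dm$. A simple $D\otimes_FF_v$-module has dimension $d$ times the order of $\inv_v(D)$. This proves (a).

To prove (b), assume that $m$ is odd and $F$ contains no CM-field. Specializing $X_0$ together with an order of $D$, we get a $g$-dimensional abelian variety $A$ over a finite field $\F_q$ with $D\subset\End^0(A)$. We may assume that $q$ is a square. The Frobenius $\pi$ of $A$ is central in $\End^0(A)$. So $F[\pi]$ is a product of fields $F(\pi_j)$, and it commutes with $D$. Accordingly $A$ is isogenous to a product of varieties $A_j$ on which $D\otimes_FF(\pi_j)$ acts. By \eqref{div}, $m_j=2\dim A_j/(de)$ is an integer divisible by $[F(\pi_j):F]$. Since $\sum m_j=m$, we may fix $j$ for which $m_j$, and hence $[F(\pi_j):F]$, is odd.

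We claim that $\pi_j$ is real. If not, the normal closure $N$ of $\Q(\pi_j)$ is a CM-field. Its subfield $F\cap N$ is not a CM-field and is therefore totally real. So complex conjugation is an element of $\Gal(N/F\cap N)=\Gal(FN/F)$. This involution fixes no conjugate of $\pi_j$. Hence the number of conjugates of $\pi_j$ over $F$ is even, a contradiction.

Thus $\pi_j=\pm\sqrt q\in\Q$, and $A_j$ is isogenous to a power of the supersingular elliptic curve $A_{\pi_j}$. Lemma \ref{weil}(2), applied to $A_j$, gives $m_j([D]-\beta_{\pi_j})=0$. At a real place this says that $\inv_v(D)=1/2$. At $v\mid p$ it says that $m_j(\inv_v(D)-n_v/2)=0$. Together with (a), this shows that $mm_jn_v/2$ is an integer. Hence $n_v$ is even.
\end{proof}

\begin{proof}[Proof of Lemma \ref{prim}]
By Lemma \ref{nec}, $X$ has good reduction. A maximal subfield of $D$ has degree $de=2g$. By a theorem of Grothendieck \cite{Oort}, $X_0$ is therefore isogenous to an abelian variety $A$ defined over a finite field $\F_q$. We take $q$ so large that all geometric endomorphisms of $A$ are defined over $\F_q$. A field of degree $2g$ is its own centralizer in $\End^0(A)$. Hence the centralizer of $D$ is $F$, and the Frobenius $\pi$ of $A$ lies in $F$.

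The eigenspaces $H_\tau$ ($\tau\in\Sigma$) of $F$ in $H(A)\otimes K$ have dimension $d$. They are simple and pairwise non-isomorphic modules over $D^{\mathrm{op}}\otimes K$. So
$$\Fil(X)=\bigoplus_{\tau\in\Phi}H_\tau$$
for some $\Phi\subset\Sigma$. Let $\mathcal G_v$ be as in the previous proof. Its dimension, computed on the generic fibre, is $d\cdot\#(\Phi\cap\Sigma_v)$. Computed on the special fibre, it is the sum of the slopes of $H(A)_v$, namely $dn_v\,v(\pi)/v(q)$. By Lemma \ref{weil}(1), $\Phi$ is a type.

Suppose that $\Phi$ is the preimage of a set of embeddings of a subfield $F'$. Then $v(\pi)/v(q)$ depends only on the restriction of $v$ to $F'$. It follows that $\mathrm N_{F/F'}(\pi)/\pi^{[F:F']}$ has absolute value $1$ at every place, and so is a root of unity. Enlarging $\F_q$, we may therefore assume that $\pi\in F'$. Let $R'$ be the centralizer of $F'$ in $\End^0(A)$. By Tate's theorem, $R'\otimes\Q_\ell$ is the whole commutant of $F'$ in $\End(V_\ell(A))$. Hence $\dim_\Q R'=4g^2/[F':\Q]$. On the other hand, $\Fil(X)$ is a sum of eigenspaces of $F'$, so $R'\subset\End^0(X)=D$ by \eqref{GM}. Since $\dim_\Q D=4g^2/e$, we conclude that $F'=F$.
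\end{proof}

\section{Liftings without extra endomorphisms}
\label{lifts}
Let $L\subset K$ be a finite extension of $\Q_p$ with residue field $\F_q$. Let $H$ be an isocrystal over $\F_q$ and $\Fil\subset H\otimes L$ a subspace. For a subisocrystal $H'$ put $t_H(H')=\dim(\Fil\cap(H'\otimes L))$, and let $t_N(H')$ be the sum of the slopes of $H'$. The subspace $\Fil$ is {\sl weakly admissible} if $t_H(H')\le t_N(H')$ for all $H'$, with equality for $H'=H$. Weakly admissible pairs $(H,\Fil)$ form an abelian category. Their subobjects are the $H'$ with $t_H(H')=t_N(H')$.

We need the following existence theorem.

\smallskip
{\sl If $A$ is an abelian variety over $\F_q$ and $\Fil\subset H(A)\otimes L$ is weakly admissible, then there is a formal abelian scheme over $\O_L$, with special fibre isogenous to $A$, whose Hodge filtration corresponds to $\Fil$.}
\smallskip

Indeed, $(H(A),\Fil)$ comes from a crystalline representation \cite{CF}. Its Hodge--Tate weights are $0$ and $1$, so it comes from a $p$-divisible group $\mathcal G$ over $\O_L$ \cite[Cor.~2.2.6]{Kisin}. By \cite{Fontaine}, $(H(A),\Fil)$ is the filtered Dieudonn\'e isocrystal of $\mathcal G$. Hence the special fibre of $\mathcal G$ is the $p$-divisible group of a variety isogenous to $A$, and the Serre--Tate theorem \cite[Th.~1.2.1]{Katz} gives the lifting.

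\begin{proof}[Proof of Lemma \ref{lift}]
{\sl Step 1. Choice of the filtration.}
Take a finite extension $L_0\subset K$ of $\Q_p$ such that $D\otimes_\Q L_0\cong\prod_{\tau\in\Sigma}\M_d(L_0)$. We choose it so that $A$ and all its geometric endomorphisms are defined over its residue field $\F_q$. Then every abelian subvariety of $A_k$, being the image of an endomorphism, is defined over $\F_q$. Put $H=H(A)$ and $S=L_0^d$. By freeness,
$$H\otimes L_0=\bigoplus_{\tau\in\Sigma}S\otimes W_\tau,\qquad\dim W_\tau=m,$$
and $D^{\mathrm{op}}\otimes L_0$ acts as $\bigoplus_\tau\End(S)\otimes1$.

Consider the product of the Grassmannians of $r(\tau)$-dimensional subspaces of the $W_\tau$. Choose a standard affine chart on it, with coordinates $t_1,\dots,t_s$. Let $L=L_0(\theta)$, where $\theta$ is a root of an Eisenstein polynomial of degree $(m+1)^s$. Let $(U_\tau)$ be the $L$-point with coordinates $t_j=\theta^{(m+1)^{j-1}}$. Then
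\begin{itemize}
\item[$(*)$] no nonzero polynomial over $L_0$ of degree at most $m$ in each $t_j$ vanishes at this point.
\end{itemize}
(In case (ii) we have $s=0$ and $L=L_0$.) Put
$$\Fil=\bigoplus_\tau S\otimes U_\tau\subset H\otimes L.$$

Let $W'\subset W_\tau$ be an $L_0$-subspace of dimension $m'$. The rank of $U_\tau\to(W_\tau/W')\otimes L$ is determined by minors of degree at most $m$ in the $t_j$. By $(*)$ this rank is as large as possible. Therefore
\begin{equation}
\label{trans}
\dim\bigl(U_\tau\cap(W'\otimes L)\bigr)=\max(0,\,r(\tau)+m'-m)\le\frac{m'}m\,r(\tau).
\end{equation}
The inequality is strict if $0<m'<m$ and $0<r(\tau)<m$.

\smallskip
{\sl Step 2. Weak admissibility.}
The pair $(H,\Fil)$ is the direct sum of its $v$-components, and
$$t_N(H_v)=dmn_v\lambda_r(v)=d\sum_{\tau\in\Sigma_v}r(\tau)=t_H(H_v).$$
Suppose that $H_v$ is not weakly admissible. Then the first step $H'$ of its Harder--Narasimhan filtration \cite[Ch.~1]{RZ} satisfies $t_H(H')>t_N(H')$. Being canonical, $H'$ is stable under $(D\otimes_FF_v)^*$, and hence under $D\otimes_FF_v$. So
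$$H'\otimes L_0=\bigoplus_{\tau\in\Sigma_v}S\otimes W'_\tau.$$
Frobenius permutes the factors of $F_v\otimes_{\Z_p}W(\F_q)$ transitively. Thus $H'$ is free over this ring, and all $W'_\tau$ have the same dimension $m'$. Since $H_v$ is isoclinic, \eqref{trans} gives
$$t_H(H')\le\frac{m'}m\,t_H(H_v)=\frac{m'}m\,t_N(H_v)=t_N(H'),$$
a contradiction.

So $\Fil$ is weakly admissible and defines a formal abelian scheme over $\O_L$. Let $X$ be its generic fibre over $K$ and put $R=\End^0(X)$. By \eqref{GM}, $R$ is the stabilizer of $\Fil$ in $\End^0(A)$. In particular $R\supset D$.

\smallskip
{\sl Step 3. Subobjects.}
Consider the pairs formed by an abelian variety over $\F_q$, taken up to isogeny, and a weakly admissible subspace of its cohomology over $L$. They form an abelian category $\mathcal C$ whose objects have finite length. The endomorphism algebra of $P=(A,\Fil)$ is $R$. The subobjects of $P$ are the abelian subvarieties $A'\subset A$ for which $H'=H(A/A')\subset H$ satisfies
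\begin{equation}
\label{sub}
t_H(H')=t_N(H')=\dim A/A'.
\end{equation}

Suppose that such an $A'$ is $D$-stable and different from $0$ and $A$. By freeness for $A/A'$, we have $H'\otimes L_0=\bigoplus_{\tau\in\Sigma} S\otimes W'_\tau$, where all $W'_\tau$ have the same dimension $m'$ and $0<m'<m$. This is impossible in case (ii). In case (i) the strict form of \eqref{trans} gives
$$t_H(H')<\frac{m'}m\,t_H(H)=\frac{m'}m\,g=\dim A/A',$$
contrary to \eqref{sub}.

Now take a simple subobject of $P$. The sum of its translates under $D^*$ is $D$-stable and nonzero, so it equals $P$. Thus $P$ is a direct sum of isomorphic simple objects, and $R$ is a simple algebra.

\smallskip
{\sl Step 4. The equality $R=D$ in case} (i).
Let $u\in R$. The condition $u^*\Fil\subset\Fil$ is given by equations over $L_0$ of degree at most $2\le m$ in the $t_j$. By $(*)$ these equations hold identically. Hence $u^*$ preserves $\bigoplus S\otimes U'_\tau$ for {\sl every} choice of subspaces $U'_\tau\subset W_\tau$ of dimensions $r(\tau)$.

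Since $0<r(\tau)<m$, the zero subspace and every line in $W_\tau$ are intersections of $r(\tau)$-dimensional subspaces. So $u^*$ preserves $S\otimes w$ for every $\tau$ and every $w\in W_\tau$. By linearity in $w$, it follows that $u^*\in\bigoplus_\tau\End(S)\otimes1$. This space has dimension $ed^2$.

The map $\End^0(A)\otimes_\Q L_0\to\End(H\otimes L_0)$ is injective. Indeed, $\End^0(A)\otimes\Q_p$ acts faithfully on $H$, and Frobenius-invariant vectors of an isocrystal that are independent over $\Q_p$ are independent over $W(\F_q)[1/p]$. Therefore $\dim_\Q R\le ed^2$, and $R=D$.

\smallskip
{\sl Step 5. The equality $R=D$ in case} (ii).
Here we follow the classical argument for primitive CM-types. The algebra $D$ contains a field of degree $2g$, which is its own centralizer in $\End^0(A)$. So the centre $Z$ of the simple algebra $R$ lies in $F$. If $[R:Z]=\delta^2$, then the presence of this field in $R$ gives $2g\le\delta\,[Z:\Q]$.

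Each eigenspace of $Z$ in $H\otimes K$ has dimension $2g/[Z:\Q]\le\delta$ and is a module over $\M_\delta(K)$. Hence it is a simple module, and $2g=\delta\,[Z:\Q]$. The $R$-stable subspace $\Fil\otimes K$ is therefore a sum of eigenspaces of $Z$. This means that our type is the preimage of a set of embeddings of $Z$. Since the type is primitive, $Z=F$. Then $\delta=d$ and $R=D$.

\smallskip
{\sl Step 6. Simplicity.}
The object $P$ is semisimple and its endomorphism algebra is a division algebra. So $P$ is simple in $\mathcal C$.

Let $Y\subset X$ be an abeloid subvariety of dimension $h>0$. By functoriality of the uniformization, the torus of $Y$ maps trivially to $X$. Hence this torus is trivial and $Y$ has good reduction. The map of special fibres $Y_0\to X_0$ is injective on $\ell$-adic Tate modules. So its image corresponds to an $h$-dimensional abelian subvariety $A'\subset A$. Put $H'=H(A/A')$. The map $H\otimes K\to H(Y_0)\otimes K$ has kernel $H'\otimes K$, and it sends $\Fil\otimes K$ into the $h$-dimensional space $\Fil(Y)$. Therefore $t_H(H')\ge g-h=t_N(H')$. Weak admissibility turns this into the equality \eqref{sub}. So $A'$ is a nonzero subobject of $P$, whence $A'=A$ and $Y=X$.
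\end{proof}

\end{document}
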